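\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\FC}{\operatorname{FC}}
\newcommand{\Lie}{\operatorname{Lie}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Lusztig constants and a double sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an invariant function on a semisimple Lie algebra over a finite field, and suppose that $f$ and its Fourier transform $\hat f$ have nilpotent support. Using endoscopy and the fundamental lemma, Liu, Hsin and Tsai showed in large characteristic that $\hat f=\gamma^{-1}f$, where $\gamma$ is the Weil index of the Lie algebra. We obtain this formula by exchanging two finite sums. The proof is the same for all types, holds in every odd characteristic, and does not need $f$ to be invariant.
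\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\F_q$ be a finite field of odd characteristic $p$, with a non-trivial character $\psi:\F_q\to\C^\times$. Consider a connected semisimple group $\bG$ of dimension $n$ over $\F_q$, and suppose that $\bg=\Lie\bG$ carries a symmetric bilinear form $\langle-,-\rangle$ which is non-degenerate, $\bG$-invariant and defined over $\F_q$. Write $\fg=\bg(\F_q)$ and
\[
    Q(X)=\tfrac12\langle X,X\rangle,
    \qquad\text{so that}\qquad
    Q(X+Y)=Q(X)+\langle X,Y\rangle+Q(Y).
\]
The \emph{Fourier transform} of a function $f:\fg\to\C$ and the \emph{Weil index} of $\fg$ are
\[
    \hat f(X)=q^{-n/2}\sum_{Y\in\fg}f(Y)\psi(\langle X,Y\rangle),
    \qquad
    \gamma_\psi(\fg)=q^{-n/2}\sum_{Z\in\fg}\psi(Q(Z)).
\]
Let $\fg^{\nil}$ be the set of nilpotent elements of $\fg$. In Waldspurger's notation, $\FC(\fg)$ is the space of $\bG(\F_q)$-invariant functions $f$ for which $f$ and $\hat f$ are supported in $\fg^{\nil}$. We give an elementary proof of the following statement.

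\begin{theorem}\label{thm:main}
Let $f:\fg\to\C$ be any function such that $f$ and $\hat f$ are supported in $\fg^{\nil}$, for instance an element of $\FC(\fg)$. Then
\[
    \hat f=\gamma_\psi(\fg)^{-1}f.
\]
\end{theorem}

For $f\in\FC(\fg)$ and $p>3(h(\bG)-1)$, where $h(\bG)$ is the largest Coxeter number of a simple factor of $\bG$, this is the main theorem of Liu--Hsin--Tsai \cite[Theorem~1]{LHT26}. Their bound forces $p\ge5$ unless $\bG$ is trivial, so Theorem~\ref{thm:main} contains their result.

The formula determines the \emph{Lusztig constants}. These are the Fourier eigenvalues of the characteristic functions of cuspidal pairs, and they enter the values of generalised Gel'fand--Graev characters \cite{Lus92,Let05}. Before \cite{LHT26} they had been computed type by type: by Kawanaka \cite{Kaw86} for $G_2$, $F_4$ and $E_8$, by Digne--Lehrer--Michel \cite{DLM97} in type $A$, and by Waldspurger \cite{Wal01} for symplectic and special orthogonal groups. The proof in \cite{LHT26} lifts $\bG$ to a $p$-adic group and passes to smaller endoscopic groups. It relies on the basis of $\FC(\fg)$ given by cuspidal pairs, on Waldspurger's case-by-case description of endoscopic transfer, on Ng\^o's fundamental lemma \cite{Ngo10}, and on Kawanaka's computation. Consequences for two conjectures of Letellier are drawn in \cite[\S5]{LHT26}.

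Our proof uses two textbook facts, recalled in Section~\ref{sec:prelim}: Fourier inversion, and the vanishing of $Q$ on nilpotent elements. The rest is the four-line calculation of Section~\ref{sec:proof}. We write $\gamma_\psi(\fg)\hat f(X)$ as a double sum, translate one variable, and sum in the other order. The result is $f(X)$.

The underlying idea comes from the Weil representation \cite{Wei64} and is not ours. Over local fields, that representation is the standard tool for studying a distribution which is supported, together with its Fourier transform, on the zeros of a quadratic form; see Rallis--Schiffmann \cite[Lemma~8.1]{RS07}, and also \cite{AGRS10} and the uncertainty principle in \cite[\S8.1]{LZ22}. For finite quadratic modules, Ehlen--Skoruppa \cite[\S4]{ES17} use isotropic support to compute its invariants. What we do here is apply this idea to Lusztig constants, in a form that needs neither the representation nor the value of any Gauss sum. Section~\ref{sec:weil} explains the connection.

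Finally, Hsin \cite[\S2]{Hsi26} reports that Tsai, after a conversation with ChatGPT, has obtained Letellier's conjecture on Deligne--Lusztig induction for all odd very good $p$. No argument is given there and we have not seen it. We therefore cannot compare it with ours or exclude an overlap, and we claim no priority for weakening the hypothesis on $p$.

\section{Fourier inversion and nilpotent elements}\label{sec:prelim}

From now on all sums run over $\fg$, and $\gamma=\gamma_\psi(\fg)$.

\subsection{Fourier inversion}
Since the form is non-degenerate, the character sum $\sum_Z\psi(\langle Y,Z\rangle)$ equals $q^n$ for $Y=0$ and vanishes otherwise. Hence every $f:\fg\to\C$ satisfies
\begin{equation}\label{eq:inversion}
    q^{-n/2}\sum_Z\hat f(Z)\psi(-\langle X,Z\rangle)
    =q^{-n}\sum_Yf(Y)\sum_Z\psi(\langle Y-X,Z\rangle)=f(X).
\end{equation}
For the same reason $|\gamma|^2=q^{-n}\sum_{Y,Z}\psi(Q(Y+Z)-Q(Z))=1$, so $\gamma^{-1}$ makes sense.

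\subsection{Nilpotent elements}
The next lemma is well known. For the Killing form, or any other trace form, it only says that the square of a nilpotent matrix has trace zero.

\begin{lemma}\label{lem:isotropic}
If $X\in\bg$ is nilpotent, then $Q(X)=0$.
\end{lemma}
\begin{proof}
We work over $\overline{\F}_q$. A nilpotent element lies in the Lie algebra of a closed unipotent subgroup \cite[14.26]{Bor91}, which we may take to be connected. Thus $X\in\Lie\bU$, where $\bU$ is the unipotent radical of a Borel subgroup $\bB$. Choose a maximal torus $\bT\subseteq\bB$, so that $\Lie\bU=\bigoplus_{\alpha>0}\bg_\alpha$. By $\bT$-invariance, $\langle\bg_\alpha,\bg_\beta\rangle=0$ unless $\alpha+\beta=0$. Two positive roots never add up to $0$, so $\langle X,X\rangle=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Lemma~\ref{lem:isotropic}, both $f$ and $\hat f$ vanish wherever $Q\neq0$. It is therefore enough to show that $\gamma\hat f(X)=f(X)$ when $Q(X)=0$. For such $X$,
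\begin{align*}
\gamma\hat f(X)
 &=q^{-n}\sum_Yf(Y)\psi(\langle X,Y\rangle)\sum_Z\psi(Q(Y+Z-X))\\
 &=q^{-n}\sum_Z\psi(Q(Z-X))\sum_Yf(Y)\psi(\langle Z,Y\rangle)\\
 &=q^{-n/2}\sum_Z\psi(Q(Z-X))\hat f(Z)\\
 &=q^{-n/2}\sum_Z\psi(-\langle X,Z\rangle)\hat f(Z)\;=\;f(X).
\end{align*}
The first line is the product of the sums defining $\hat f(X)$ and $\gamma$, with $Z$ translated by $Y-X$. The second holds because $f(Y)\neq0$ implies $Q(Y)=0$, and then
\[
    \langle X,Y\rangle+Q(Y+Z-X)=\langle Z,Y\rangle+Q(Z-X).
\]
The third is the definition of $\hat f(Z)$. The fourth holds because $\hat f(Z)\neq0$ implies $Q(Z)=0$, and then $Q(Z-X)=-\langle X,Z\rangle$. The last equality is~\eqref{eq:inversion}. \qed

\section{On the link with the Weil representation}\label{sec:weil}

This section is not needed for the proof; it records where the calculation comes from. Write $\cF f=\hat f$, and let $M$ be multiplication by $\psi\circ Q$. If $f$ and $X$ are arbitrary, the terms $Q(Y)$, $Q(Z)$ and $Q(X)$ discarded in Section~\ref{sec:proof} must be kept, and the same four lines give
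\[
    \gamma\cF=M\,(\cF^{-1}M\cF)\,M.
\]
This classical identity goes back to \cite{Wei64}. It is the image of
\[
    \begin{pmatrix}0&1\\-1&0\end{pmatrix}
    =\begin{pmatrix}1&1\\0&1\end{pmatrix}
     \begin{pmatrix}1&0\\-1&1\end{pmatrix}
     \begin{pmatrix}1&1\\0&1\end{pmatrix}
\]
under the Weil representation of $\SL_2(\F_q)$ attached to $(\fg,Q)$. The two support conditions make $f$ fixed by each factor on the right, and Theorem~\ref{thm:main} says that $f$ is fixed by the product.

\begin{remark}
The group $\bG$ enters only through Lemma~\ref{lem:isotropic}. Section~\ref{sec:proof} proves $\hat f=\gamma^{-1}f$ on any finite-dimensional non-degenerate quadratic space $(V,Q)$ over $\F_q$, whenever $f$ and $\hat f$ are supported in $Q^{-1}(0)$. This is why the Lusztig constant depends only on the quadratic space $(\fg,Q)$ and on $\psi$, and not on the cuspidal pair.
\end{remark}

\end{document}
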